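# Parameterized verification of round-based shared-memory systems with arbitrary atomic objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributed algorithms in which any number of asynchronous processes go through an unbounded sequence of rounds, each round having its own shared memory. Verification was known to be decidable for anonymous processes that use read/write registers and see boundedly many earlier rounds. We prove that it remains decidable with *any* finite-state atomic objects, even when processes can test regular properties of *all* earlier rounds. This holds for safety, and for almost-sure termination under stochastic schedulers with crashes. We also determine the complexity of safety for every finite set of object types. With bounded visibility, it is PSPACE-complete if the types satisfy a decidable copycat condition, and hyper-Ackermann-complete otherwise. Finally, safety is undecidable if processes have identifiers and see one round back, or if they have a non-copycat object and can modify the previous round.

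## 1 Introduction

A distributed algorithm is meant to work for every number of processes, and parameterized verification asks for a procedure that checks all these instances at once. No such procedure exists in general [4]. Since the work of German and Sistla [13], the aim has been to find the communication mechanisms that admit one. For a finite shared memory the answer is well understood. Read/write registers lead to low complexity [11], while locks and atomic read-modify-write operations give the power of Petri nets [10].

Many algorithms, however, allocate new objects at each iteration of an unbounded loop. Bertrand, Markey, Sankur and Waldburger [8] introduced round-based register protocols to model such algorithms, among them Aspnes' consensus algorithm [5]. They proved that safety is PSPACE-complete. Waldburger extended this to presence constraints [21] and studied stochastic schedulers [22].

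These results assume that the objects are registers, that processes are anonymous, and that only boundedly many earlier rounds are visible. The first two assumptions give the *copycat property*: whatever one process does, arbitrarily many can do alongside it. A verification procedure then never has to count processes.

```
Algorithm 1. Consensus with a counter C[k] ∈ {0, 1, many} and a register V[k] per round.

k := 0;  p := input bit
loop
    increment C[k]
    if C[k] = 1 then
        write p to V[k]
        if C[k] = 1 then return p
    if V[k] ≠ ⊥ then p := V[k]
    k := k + 1
```

Even short algorithms lack this property. Algorithm 1 is a variant of the splitter-based consensus of [18]. At most one process per round reads $C[k]=1$. If it reads this value twice, all other processes increment $C[k]$ after $V[k]$ is written, and so adopt its preference. The argument depends on one process *not* being copied. The same is true of the usual uses of test-and-set, swap and compare-and-swap.

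Petri net techniques do not directly handle such objects, because every round needs its own counters. In general the rounds cannot be run one after another either. A process may watch the previous round while it changes, and that round may itself be watching the one before. For comparison, verification of round-based message-passing algorithms with threshold guards is undecidable [7].

#### Contributions

Our main result is that **safety and almost-sure termination are decidable for anonymous round-based protocols over arbitrary finite-state objects, with read-only access to the whole past** (Theorems 14 and 21). Validity, agreement and termination of a binary consensus algorithm in this class can therefore all be checked automatically, for all numbers of processes.

We also classify the safety problem for every finite set of object types, used together with registers (Theorem 19). All complexity bounds below are tight. The classes $\mathbf F_\omega$ and $\mathbf F_{\omega^\omega}$ are Ackermannian and hyper-Ackermannian time [19].

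| | **Closed:** own round only | **Windowed:** reads boundedly far back | **One-way:** reads the whole past | **Two-way:** modifies nearby rounds |
|---|---|---|---|---|
| Anonymous, all types copycat | PSPACE | PSPACE | $\mathbf F_{\omega^\omega}$ | PSPACE |
| Anonymous, some type not copycat | $\mathbf F_\omega$ | $\mathbf F_{\omega^\omega}$ | $\mathbf F_{\omega^\omega}$ | undecidable |
| With identifiers | $\mathbf F_\omega$ | undecidable | undecidable | undecidable |

The main theorem of [8] is the case of registers in the first two cells.

Decidability rests on the fact that an anonymous process cannot be sure that it has seen every change in earlier rounds. We replay an execution round by round and pass on a word describing how the earlier rounds evolved. Dropping letters from this word is harmless, so a lossy channel can carry it.

Several ingredients come from earlier work. Our polynomial-space algorithm adapts the support abstraction and sliding windows of [8, 21]. Conditions on repeated operations were used in [6, 14] to characterize what anonymous processes can implement. Simulating a lossy channel by a chain of processes appears in [15]. Chains of processes with identifiers give undecidability in [1], where a process stores another's identifier; ours never does. For registers, the approach to almost-sure termination through obstruction-freedom is due to Waldburger [22].

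Section 2 defines the model, copycat types and an abstract semantics. Section 3.1 proves the hyper-Ackermannian lower bounds. Section 3.2 introduces the round-by-round replay, and Section 3.3 gives the algorithms. Section 3.4 completes the classification, and Section 3.5 treats termination. Proofs not given in the text are in the appendix.

## 2 Round-based shared-memory systems

### 2.1 Object protocols with rounds

**Definition 1 (Types).** A *type* is a tuple $T=\langle S,s_0,O,R,\delta\rangle$, where $S$, $O$ and $R$ are finite sets of states, operations and responses, $s_0\in S$, and $\delta\subseteq S\times O\times R\times S$.

An *event* is a pair $(o,r)\in O\times R$. A word of events is *legal* if it labels a path of $\delta$ from $s_0$. An operation is *read-only* if it never changes the state. A type is *readable* if, for every state $s$, some read-only operation has a response that is possible in $s$ and in no other state.

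A *register* holds a value from a finite alphabet, initially $\bot$. It offers a read, and a write of each value other than $\bot$. A *flag* is a register with only one such value.

**Definition 2 (Round-based object protocols).** A *protocol* consists of:

- a finite set $Q$ of states, with an initial state $q_0$;
- types $T_1,\dots,T_d$, one for each object of a round; the elements of $M=S_1\times\dots\times S_d$ are the possible *contents* of a round;
- a visibility range $v$, given in unary;
- a deterministic automaton $\mathcal A$ over $M$, with state set $W$, initial state $w_0$ and transitions $w\mapsto w\cdot m$;
- transitions of the forms $(q,\mathsf{skip},q')$, $(q,\mathsf{Inc},q')$, $(q,\mathsf{past}(w),q')$ and $(q,o^{\,j}_\alpha,f)$, where $o\in O_\alpha$, the *offset* $j$ is in $[-v,v]$, and $f\colon R_\alpha\to Q$.

A *location* is a pair $(q,k)\in Q\times\mathbb N$. A *configuration* gives a location to each of $n\ge1$ processes and a content to each round $k\in\mathbb Z$. Negative rounds only serve as targets of negative offsets. A round is *fresh* if all its objects are in their initial states. Initially, all processes are at $(q_0,0)$ and all rounds are fresh.

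In a *step*, one process at some location $(q,k)$ takes a transition from $q$:

1. $\mathsf{skip}$ moves it to $(q',k)$, and $\mathsf{Inc}$ moves it to $(q',k+1)$.
2. $\mathsf{past}(w)$ moves it to $(q',k)$, provided $\mathcal A$ reaches $w$ on the current contents of rounds $0,\dots,k-1$.
3. $o_\alpha^{\,j}$ applies a tuple $(s,o,r,s')\in\delta_\alpha$ to object $\alpha$ of round $k+j$, whose current state must be $s$. The process moves to $(f(r),k)$.

An *execution* is a sequence of steps from an initial configuration. When we say that a process *checks* a condition, it tests the condition and halts forever if the test fails.

A protocol is:

- *one-way* if all offsets are at most $0$ and all operations with negative offset are read-only;
- *windowed* if it is one-way and has no $\mathsf{past}$ transition;
- *closed* if it is windowed and all offsets are $0$;
- *two-way* if it has no $\mathsf{past}$ transition, with no restriction on offsets or operations.

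Protocols are *anonymous* unless stated otherwise. In a protocol *with identifiers*, each register also remembers its last writer, and a read-only operation $\mathsf{mine}$ tells the caller whether it is that process. A protocol is *over* a set $\mathcal T$ of types if each of its objects is a register or has a type in $\mathcal T$.

> **Safety problem**
>
> **Input:** A protocol and a state $q_{\rm err}$.
>
> **Question:** Does every execution, with any number of processes, avoid $q_{\rm err}$?

**Example 3.** The register protocols of [8] correspond to the windowed protocols over $\emptyset$. Algorithm 1 is a closed protocol, and its validity and agreement reduce to safety as in [8]. A one-way protocol can test, for instance, that the latest written register among all earlier rounds holds $1$.

### 2.2 Copycat types

**Definition 4.** Let $e=e_1\cdots e_\ell$ be a legal word with operations $o_1,\dots,o_\ell$, and let $c\in\mathbb N^\ell$. A *$c$-expansion* of $e$ is a legal word $u_1\cdots u_\ell$ in which each block $u_i$

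- uses only operations among $o_1,\dots,o_i$, with any responses, and
- contains at least $c_i$ occurrences of $e_i$.

A type is *copycat* if every legal word has a $c$-expansion for every $c$.

**Example 5.** If $(s,o,r,s')\in\delta$ always implies $(s',o,r,s')\in\delta$, then the type is copycat. This covers registers, snapshot objects, atomic multi-register assignment and consensus objects. Fetch-and-increment modulo $m$ is copycat too, because $m$ further increments repeat the last event and restore the state.

Test-and-set, swap and compare-and-swap are not copycat. The word consisting of one operation that overwrites $\bot$ and returns $\bot$ has no $2$-expansion. The counter of Algorithm 1 is not copycat, because "increment, then read $1$" has no $(2,1)$-expansion. This counter has consensus number $1$, so the distinction cuts across Herlihy's hierarchy [16].

**Lemma 6.** *It is decidable whether a type is copycat. If it is, and $e_1\cdots e_\ell$ labels a path from $s_0$ to $s$, then there are words $x_i,y_i,z_i$ using only $o_1,\dots,o_i$, with $e_i$ occurring in $y_i$, such that*
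$$x_1y_1^{t_1}z_1\cdots x_\ell y_\ell^{t_\ell}z_\ell$$
*is legal for all $t_1,\dots,t_\ell$. If the type is also readable, these words can be chosen to label paths from $s_0$ to $s$.*

Every other type can single out one process. An *election* is a piece of protocol with an entry state and a winning state. It has no $\mathsf{Inc}$ and uses only its own objects of the current round. We require that at most one process wins, however many enter, and that one process wins in some execution.

**Lemma 7.** *If $T$ is not copycat, there is an election using one object of type $T$ and finitely many registers.*

### 2.3 Abstract semantics

Consider an anonymous protocol without $\mathsf{past}$. A *move* consists of a transition, the round from which it is taken and, for an operation, the tuple of $\delta$ that it applies. A move has a source and a target location. An *abstract execution* is a finite sequence of moves such that:

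- **(A1)** the source of each move is $(q_0,0)$ or the target of an earlier move;
- **(A2)** the tuples applied to each object form a path from its initial state.

It *covers* $(q_0,0)$ and all its targets. Its *final memory* is given by the ends of the paths in (A2). The moves of any execution form an abstract execution. For copycat types there is a converse.

**Theorem 8.** *Suppose all types are copycat. For every abstract execution, some reachable configuration has a process in each covered location. If the types are also readable, this configuration can be chosen to have the final memory of the abstract execution.*

## 3 Decidability and complexity of safety and termination

We use two known results.

- A *lossy channel system* has a finite control and finitely many FIFO channels, initially empty. Its rules send a letter ($!a$) or receive one ($?a$), and letters may vanish from channels at any time. Reachability of a control state is decidable [2] and $\mathbf F_{\omega^\omega}$-complete, with hardness already for one channel [9, 19].
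- A *reset counter machine* has a finite control and counters, initially zero. Its rules increment a counter, decrement a positive counter, or reset a counter. Reachability of a control state is $\mathbf F_\omega$-complete [12, 20].

Both classes are closed under complement and elementary reductions [19]. All our reductions are elementary.

### 3.1 Hyper-Ackermannian lower bounds

Fix a one-channel system with initial control state $g_0$ and target $g_f$. Replace each $!a$ by $!a\,!\#$ and each $?a$ by $?a\,?\#$, where $\#$ is a new letter. This preserves reachability of $g_f$, and consecutive receptions along any path now carry different letters.

A path of rules from $g_0$ is executable exactly when some strictly increasing map takes each reception to an earlier send of the same letter. We call such a map a *matching*. Since consecutive receptions carry different letters, it suffices to verify that the map is non-decreasing.

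Given an election, we let processes increment any number of times and then enter it, remembering whether they are in round $0$. The winner in round $k$ is *leader $k$*, and the other participants halt. Each round has at most one leader. With enough processes, any finite set of rounds can obtain leaders before anything else happens.

**Proposition 9.** *If $T$ is not copycat, safety of windowed protocols over $\{T\}$ is $\mathbf F_{\omega^\omega}$-hard, already for $v=1$.*

*Proof.* Use the election of Lemma 7, and add a register $L_k$ to each round $k$. Leader $k$ guesses a control state $g$, which must be $g_0$ if $k=0$, and follows a path of rules from $g$. It simulates $!a$ by writing $a$ to $L_k$, and $?a$ by checking $L_{k-1}=a$. It may stop at any control state $g'$. It then checks $L_{k-1}=g$ if $k>0$, writes $g'$ to $L_k$, and enters $q_{\rm err}$ if $g'=g_f$.

Suppose leader $K$ enters $q_{\rm err}$. By the final checks, the paths of leaders $0,\dots,K$ concatenate to a path from $g_0$ to $g_f$. Map each reception to the write whose value it reads. This map is non-decreasing, so it is a matching.

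Conversely, take a path from $g_0$ to $g_f$ with a matching. Cut it greedily into *phases*, each as long as possible without containing both a reception and its matching send. Phase $0$ has no reception. Phase $k>0$ begins with a reception matched in phase $k-1$. By monotonicity, all its receptions are matched there.

Let leader $k$ simulate phase $k$, and insert its steps into the execution of the earlier leaders. Each read goes just after the corresponding write of leader $k-1$. Every other step goes just after leader $k$'s own previous step. The earlier leaders do not see these steps, so the result is an execution, and it reaches $q_{\rm err}$. ∎

For registers, an error can always be reached with exponentially many processes and rounds [8]. This fails for every non-copycat type.

**Corollary 10.** *For the protocols of Proposition 9, neither the least number of processes nor the least round needed to reach $q_{\rm err}$ is bounded by a multiply-recursive function of the protocol size.*

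*Proof.* An error in round $K$ needs $K+1$ leaders, so either bound would bound $K$. The leaders form a finite system of size exponential in $K$. Exploring it would solve an $\mathbf F_{\omega^\omega}$-hard problem in multiply-recursive time, which is impossible [19]. ∎

Unbounded visibility gives the same hardness without any election.

**Proposition 11.** *Safety of one-way protocols is $\mathbf F_{\omega^\omega}$-hard, even if all objects are flags.*

*Proof.* Each round has a flag $A_\rho$ for every rule $\rho$, and a flag $B$. A round *holds* $\rho$ if $A_\rho$ is its only set $A$-flag. It is *marked* if $B$ is set. A process increments any number of times and then does one of the following.

1. It picks a send $\rho$, sets $A_\rho$, and then sets $B$.
2. It picks a reception $\rho$ of a letter $a$ and sets $A_\rho$. With one $\mathsf{past}$ test, it checks that each earlier round holds a rule, that all earlier receptions are marked, and that the first unmarked earlier send exists and sends $a$. It then sets $B$.
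3. With one $\mathsf{past}$ test, it checks that the earlier rounds hold a path from $g_0$ to $g_f$ whose receptions are all marked. It then enters $q_{\rm err}$.

All these conditions are regular.

Suppose test 3 succeeds. For each reception round $k$ of the path, let $t_k$ be the instant of the test made by the process that first marked $k$. Let $\phi(k)<k$ be the first unmarked send at $t_k$. Flags are never cleared, so the rounds below $k$ held the same rules at $t_k$ as they do at test 3. If $k<k'$ are receptions, then $k$ is marked at $t_{k'}$, so $t_k<t_{k'}$. Hence $\phi(k)\le\phi(k')$, and $\phi$ is a matching.

Conversely, given a path with a matching $\phi$, first set its $A$-flags. For each reception $k$ in turn, mark all sends before $\phi(k)$, then perform test 2 in round $k$ and mark that round. Test 3 then succeeds. ∎

### 3.2 Views and cascades

Fix an anonymous one-way protocol. We may assume that all offsets are $0$. Indeed, $\mathcal A$ can additionally remember the last $v$ contents it has read, and operations on earlier rounds then become $\mathsf{past}$ tests.

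The *view* of a process at $(q,k)$ is $(q,w,m)$, where $w$ is the state reached by $\mathcal A$ on rounds $0,\dots,k-1$ and $m$ is the content of round $k$. For a windowed protocol, $w$ is just the tuple of the $v$ previous contents. A view is *reachable* if some process has it in some reachable configuration. There are finitely many views, so safety reduces to reachability of views.

We describe what a round can learn from its predecessors by a word over $W\times(Q\cup\{-\})$. The letter $(w,-)$ says that at some instant the earlier rounds lead $\mathcal A$ to $w$. The letter $(w,q)$ adds that a process arrives in state $q$ at that instant. Recording $w$ with each arrival matters: otherwise, losing a letter could let a process observe a value that disappeared before it arrived.

**Definition 12.** A *sweep* maintains $w\in W$, $m\in M$ and a finite multiset $\mu$ over $Q$. Initially $m$ is the fresh content and $\mu$ is empty. It performs finitely many of the following actions, the first being an Input.

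- **Input:** consume a letter $(w',a)$, set $w:=w'$, and add $a$ to $\mu$ if $a\in Q$.
- **Step:** apply a transition other than $\mathsf{Inc}$ to one element of $\mu$. A $\mathsf{past}$ test is evaluated on $w$, and an operation acts on $m$.
- **Leave:** for a transition $(q,\mathsf{Inc},q')$, remove one $q$ from $\mu$ and output $(w\cdot m,q')$.
- **Report:** output $(w\cdot m,-)$.
- **Drop:** remove an element of $\mu$.

A *cascade* is a finite sequence of sweeps. Sweep $0$ consumes $(w_0,q_0)^n$ for some $n\ge1$. Each later sweep consumes a subword, not necessarily contiguous, of the output of its predecessor. The cascade *ends with* $(q,w,m)$ if its last sweep finishes with values $w,m$ and with $q\in\mu$.

**Lemma 13.** *A view is reachable if and only if some cascade ends with it.*

*Proof.* Take an execution with $n$ processes that ends with the view in round $K$. Prefix it with $n$ dummy steps, regarded as increments from round $-1$ into $(q_0,0)$. Define a word $x_k$ with one letter for each step taken from a round below $k$. Its first component is the state of $\mathcal A$ on rounds $0,\dots,k-1$ after the step. Its second component is $q$ if the step enters $(q,k)$, and $-$ otherwise. Then $x_0=(w_0,q_0)^n$.

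Sweep $k$ treats the steps from rounds at most $k$ in order. A step from a lower round gives an Input and a Report. An increment from round $k$ gives a Leave. Any other step from round $k$ gives a Step and a Report. After each treated step, $w,m,\mu$ agree with the configuration. So sweep $k$ consumes $x_k$ and outputs $x_{k+1}$, and sweep $K$ ends with the view.

For the converse, say that an execution *offers* $(w_1,a_1)\cdots(w_\ell,a_\ell)$ to round $k$ if all its steps are taken from rounds below $k$, and it has instants $t_1\le\dots\le t_\ell$ such that:

- at $t_j$, rounds $0,\dots,k-1$ lead $\mathcal A$ to $w_j$;
- the indices $j$ with $a_j\in Q$ are assigned distinct processes, and the process of $j$ is at $(a_j,k)$ at $t_j$.

An execution that offers a word offers all its subwords. The empty execution with $n$ processes offers $(w_0,q_0)^n$ to round $0$.

Suppose an execution offers $x$ to round $k$, and a sweep consumes $x$ and outputs $y$. Identify each element of $\mu$ with the process assigned to the letter that introduced it. At $t_j$, insert the Step and Leave actions performed after the $j$-th Input and before the next one. Equal instants are treated in the order of $j$.

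Each inserted step is enabled. Its process is present, the earlier rounds lead $\mathcal A$ to $w_j$, and round $k$ has content $m$ because only inserted steps modify it. The old steps remain enabled, since they neither see round $k$ nor involve a process that has already reached it.

The new execution offers $y$ to round $k+1$, as witnessed by the instants of the output actions. At the end of the last insertion, each $q\in\mu$ is the state of a process with view $(q,w,m)$. Induction along the cascade finishes the proof. ∎

### 3.3 Decision algorithms

**Theorem 14.** *For anonymous one-way protocols, with the types part of the input, reachability of views and safety are decidable and in $\mathbf F_{\omega^\omega}$. For closed protocols they are in $\mathbf F_\omega$, even with identifiers.*

*Proof.* We build a lossy channel system that runs cascades. It keeps $w$ and $m$ in its control. For each $q\in Q$, one channel holds $\mu(q)$ copies of a letter. Two further channels serve alternately as input and output.

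The system starts by sending any positive number of letters $(w_0,q_0)$ to the input channel. Between sweeps, it empties the input channel and the channels for $\mu$, resets $m$, and exchanges input and output. To empty a channel, it sends a special letter and immediately receives it, which is possible exactly when everything before that letter is lost.

Losses in the channels for $\mu$ are Drop actions, and the other losses select subwords. So the runs of the system simulate exactly the cascades. It accepts when its control holds the required $w,m$ and it can receive from the channel of the required state $q$. The construction takes exponential time and is correct by Lemma 13.

In a closed protocol, steps from different rounds use different objects. Stably sorting an execution by round therefore gives an execution with the same last configuration. A reset counter machine simulates sorted executions. It keeps $m$ in its control and has two banks of counters, which count the processes in each state of the current and the next round. It first guesses the number of processes. At the end of a round, it resets $m$ and the current bank, and exchanges the banks.

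With identifiers, at most $d$ processes of the current round are last writers of its registers. The machine keeps these processes in its control, each with its state and the set of registers it wrote last. A process moves into the control when it writes. It returns to the counters when its set becomes empty or when it increments. This suffices to answer $\mathsf{mine}$. ∎

**Theorem 15.** *For anonymous two-way protocols whose types are copycat, safety is in PSPACE. If the protocol is windowed and its types are also readable, reachability of views is in PSPACE.*

*Proof.* By Theorem 8, we look for an abstract execution that meets a *goal* in some round $K$. The goal is to cover $(q,K)$ for a given state $q$ and, in the case of a view, to end with given contents in rounds $K-v,\dots,K$.

We first bound the number of moves per round. Call a move *productive* if its target was not covered before. Delete all unproductive $\mathsf{skip}$ and $\mathsf{Inc}$ moves. Then, among the moves on each object, repeatedly delete any block of consecutive unproductive moves that forms a cycle. This preserves (A1), (A2), the covered locations and the final memory.

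Let $N$ bound the number of states of the types. An object has at most $(2v+1)|Q|$ productive moves, and each remaining block of unproductive moves has length below $N$. A round accesses at most $(2v+1)d$ objects. The number of moves from any one round is therefore at most
$$\beta=2|Q|+(2v+1)\,d\,\bigl((2v+1)|Q|+1\bigr)N .$$

```
Algorithm 2. Nondeterministic search for an abstract execution, with h = 3v + 1.

σ := empty sequence;  found := false
for k = 0, 1, 2, ...
    delete from σ the moves of round k − h − 1
    insert at most β moves of round k into σ, at guessed positions
    reject unless σ satisfies (A1) for the moves of round k
                         and (A2) for the objects of round k − v
    if k ≥ v and σ meets the goal in round k − v then found := true
    if found and σ is empty then accept
```

Every test at iteration $k$ depends only on moves of rounds $k-h,\dots,k$. Given a shortened witness, the algorithm accepts by guessing its restrictions to these windows.

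Conversely, consider an accepting computation. By induction on $k$, we build one sequence whose restriction to each window is the corresponding value of $\sigma$. The old moves of $\sigma$ already occur in this sequence in the right order. Insert the new moves from left to right, each just after its predecessor in $\sigma$, or at the start if it has none. This does not change earlier windows.

At acceptance, the last $h+1$ rounds have no moves, so every object that was used has been tested. The sequence thus satisfies (A1) and (A2) and meets the goal.

Round numbers are stored relative to $k$, and $k$ itself is needed only up to $h+1$. The algorithm uses polynomial space, and Savitch's theorem concludes. ∎

### 3.4 Ackermann-hardness and undecidability

**Proposition 16.** *Whenever an election is available, safety is $\mathbf F_\omega$-hard for closed protocols and undecidable for two-way protocols with $v=1$.*

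Identifiers provide an election, and even a reusable lock. We use the fast path of Lamport's mutual exclusion algorithm [17], on two registers $U,Y$ of the current round.

```
acquire:  write to U;  check Y ∈ {⊥, free};  Y := busy;  check mine(U)
release:  Y := free
```

**Lemma 17.** *At most one process holds the lock at any time. In particular, `acquire` without `release` is an election.*

Identifiers also let a process verify that a register of the previous round has not been overwritten. This turns the lossy communication of Section 3.2 into reliable communication.

**Theorem 18.** *Safety is undecidable for windowed protocols with identifiers, even with $v=1$ and only registers.*

*Proof.* Let $\tau$ be a Mealy machine with initial state $z_0$; it maps a state and a letter to a new state and an output letter. Let row $0$ be $a^\omega$, and let row $k$ be the output of $\tau$ on row $k-1$. It is undecidable whether a given letter $\dagger\ne a$ occurs in some row. Indeed, the first pass can write the initial configuration of a Turing machine. Each further pass can write the next configuration shifted one cell to the right, since each new cell depends only on three adjacent old cells.

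Our protocol uses one round per row and one process per column. Each round has a lock and registers $Z,X_0,X_1$. A process stores a letter $x$, a machine state $z$, a parity $b$ and a bit *first*.

```
Round 0:
    acquire;  first := (Z = ⊥);  b := 1 if first, else the value of Z
    write to X_b;  Z := 1 − b;  release;  x := a;  Inc

Round k ≥ 1:
 1  acquire
 2  if first then z := z_0
    else check that Z has the form (b, z'); z := z';  Z := ask;  check Z = ok
 3  (z, x) := τ(z, x);  write to X_b;  Z := (1 − b, z);  release
    if x = † then enter q_err
 4  check Z = ask;  check mine(X_b of round k − 1);  Z := ok;  Inc
```

Let $p_i$ be the $i$-th process to acquire the lock of round $0$. Its parity is $i \bmod 2$, and only $p_1$ has *first* set.

*Soundness.* We claim that, in every round, the processes writing to $X_0$ or $X_1$ are $p_1,p_2,\dots$ in this order, with no gap. This is clear for round $0$. Assume it for round $k-1$. In round $k$, only $p_1$ can be the first to reach line 3, because pairs are written to $Z$ only there.

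Suppose that $p_1,\dots,p_i$ have executed line 3 and that $p_1,\dots,p_{i-1}$ have written `ok`. The next process to reach line 3 is some $p_j$ with $j>i$. It is the next holder of the lock, since the lock is released only in line 3. The only other process that can now write to $Z$ is $p_i$, and it must first read `ask`. So $p_j$ reads the pair written by $p_i$, which gives $j\equiv i+1\pmod 2$.

The `ok` read by $p_j$ also comes from $p_i$. Hence $p_i$ passed its $\mathsf{mine}$ test after $p_j$ had left round $k-1$. If $j\ge i+3$, the claim for round $k-1$ shows that $p_{i+2}$ had by then overwritten the register tested by $p_i$, a contradiction. Thus $j=i+1$, which proves the claim.

Moreover, $p_{i+1}$ receives the machine state computed by $p_i$. So $p_i$ computes the $i$-th letter of row $k$, and $q_{\rm err}$ is reached only if $\dagger$ occurs.

*Completeness.* Schedule the processes in stages $t=1,2,\dots$, each with two parts.

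- For $k=1,\dots,t-1$ in this order, $p_{t-k}$ executes lines 1–2 in round $k$. If $t-k>1$, then $p_{t-k-1}$ answers it by executing line 4 in round $k$.
- Then $p_t$ executes round $0$, and each $p_{t-k}$ executes line 3 in round $k$.

Process $p_{t-k}$ is in round $k$ when needed. It left round $k-1$ in the previous stage if $k=1$, and earlier in the same stage otherwise. The lock of round $k$ is free at the start of each stage. The register tested by $p_{t-k-1}$ is next written by $p_{t-k+1}$ in round $k-1$, which happens only in the second part of stage $t$. So every check succeeds. If $\dagger$ occurs, finitely many stages and processes suffice to reach $q_{\rm err}$. ∎

**Theorem 19 (Classification).** *For every finite set $\mathcal T$ of types, safety of protocols over $\mathcal T$ is complete for the class given in the table of Section 1, or undecidable where the table says so. It is decidable which row applies.*

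*Proof.* The upper bounds are Theorems 14 and 15; note that closed and windowed protocols are special two-way protocols. In the first row, PSPACE-hardness holds for closed protocols with one register per round [8], and Proposition 11 covers one-way protocols. The lower bounds of the second row follow from Lemma 7 and Propositions 9 and 16. Those of the third row follow from Lemma 17, Proposition 16 and Theorem 18. The last sentence is Lemma 6. ∎

### 3.5 Almost-sure termination

Let $F\subseteq Q$ be a set of *final* states without outgoing transitions. Following [3], a *stochastic scheduler* for $n$ processes has a threshold $\varepsilon>0$. Before each step it may crash processes permanently. It then draws one of the steps enabled for the remaining processes, giving each probability at least $\varepsilon$. Its choices may depend on the whole history. The draw also resolves the protocol's own choices, so local coin flips are covered.

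> **Termination problem**
>
> **Input:** An anonymous one-way protocol and a set $F$ of final states.
>
> **Question:** For every $n$ and every stochastic scheduler, does every process almost surely crash or reach $F$?

A protocol is *obstruction-free* if, from every reachable configuration, every process can reach $F$ by running alone. When all later rounds are fresh, what a process can do alone depends only on its view. A view is *doomed* if such a process cannot reach $F$.

**Lemma 20.** *For an anonymous one-way protocol, the following are equivalent: (i) it is a positive instance of the termination problem; (ii) it is obstruction-free; (iii) no doomed view is reachable.*

**Theorem 21.** *The termination problem is decidable and in $\mathbf F_{\omega^\omega}$. It is in $\mathbf F_\omega$ for closed protocols, and in PSPACE for windowed protocols with readable copycat types. The lower bounds of Theorem 19 for anonymous closed, windowed and one-way protocols also hold for termination.*

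*Proof.* Solo steps define a finite graph on views, in which $\mathsf{Inc}$ leads from $(q,w,m)$ to $(q',w\cdot m,m_{\rm fresh})$. A view is doomed exactly when it reaches no final state in this graph. For windowed protocols, views have polynomial size, so this can be decided in polynomial space. The upper bounds follow from Lemma 20 and Theorems 14 and 15, by enumerating the doomed views.

For the lower bounds, take an instance of safety. Remove the transitions from $q_{\rm err}$, and add a $\mathsf{skip}$ from every other state to a new final state. The result is obstruction-free exactly when the original protocol is safe. ∎

## 4 Conclusion

Neither the copycat property nor bounded visibility is needed to verify round-based shared-memory algorithms. For anonymous finite-state processes, it suffices that information flows from earlier rounds to later ones. The two assumptions instead govern the complexity: dropping either one takes safety from PSPACE to $\mathbf F_{\omega^\omega}$.

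Our termination result uses the scheduler's ability to crash processes, so it does not settle the problem for crash-free schedulers. We also leave open the exact complexity of termination for copycat types that are not readable, and the classification of objects that store values from an infinite domain.

# Technical appendix

## A Proofs and details for Section 2

### A.1 Pumping expansions (Lemma 6)

Let $N=|S|$, and take a path from $s_0$ labelled by an $(N,\dots,N)$-expansion $u_1\cdots u_\ell$ of $e$. Consider the state at the start of $u_i$ and the states just after its first $N$ occurrences of $e_i$. Two of these $N+1$ states coincide. So $u_i=x_iy_iz_i$, where $y_i$ labels a cycle containing $e_i$. Iterating these cycles gives the required words and preserves the last state of the path.

In particular, a legal word has all expansions as soon as it has an $(N,\dots,N)$-expansion. Consider the nondeterministic automaton with state set $S\times2^O$, initial state $(s_0,\emptyset)$, and all states accepting. On the event $(o,r)$, it may go from $(s,P)$ to $(s',P\cup\{o\})$ if some path from $s$ to $s'$ uses only operations in $P\cup\{o\}$ and contains $(o,r)$ at least $N$ times. The type is copycat exactly when this automaton accepts every legal word. This is an inclusion of regular languages, hence decidable.

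Finally, let the type be readable and copycat, and let $e$ label a path from $s_0$ to $s$. The case $\ell=0$ is trivial. Otherwise, let $(o,r)$ be a read-only event that is possible exactly in $s$. Take a path labelled by an $(N,\dots,N,1)$-expansion of $e\cdot(o,r)$. Cut it just before an occurrence of $(o,r)$ in the last block, so that it ends in $s$. From the rest of that block, delete all occurrences of $o$, which are loops, and merge what remains into block $\ell$. This gives an $(N,\dots,N)$-expansion of $e$ ending in $s$, to which the first paragraph applies. ∎

### A.2 Elections from non-copycat types (Lemma 7)

Let $e=e_1\cdots e_\ell$, with $e_i=(o_i,r_i)$, be a legal word that lacks some expansion. The vectors $c$ for which $e$ has a $c$-expansion form a proper downward-closed subset of $\mathbb N^\ell$ containing $(1,\dots,1)$. So there are $c\ge(1,\dots,1)$ and an index $i^*$ such that $e$ has a $c$-expansion but no $c^+$-expansion, where $c^+$ adds $1$ to coordinate $i^*$.

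The election uses an object $\Omega$ of type $T$, flags $G_1,\dots,G_\ell$ and a register $H$. Each entering process chooses a role.

- An *opener* sets $G_1,\dots,G_\ell$ in this order.
- A *candidate* $(i,t)$, with $1\le i\le\ell$ and $1\le t\le c_i$, checks that $G_i$ is set. It applies $o_i$ to $\Omega$ and halts unless the response is $r_i$. If $i<\ell$, it checks that $G_{i+1}$ is not set. It then writes $(i,t)$ to $H$.

A candidate $(i^*,1)$ goes on to read each of the other roles $(i,t)$ from $H$, in a fixed order, and then wins.

*At most one process wins.* Suppose two do. Then some candidate of every role has written to $H$, and two candidates of role $(i^*,1)$ have done so. All flags have been set, and their first writes occur at instants $\tau_1<\dots<\tau_\ell$. No event occurs on $\Omega$ before $\tau_1$. Let $u_i$ be the word of events on $\Omega$ between $\tau_i$ and $\tau_{i+1}$, where $\tau_{\ell+1}=\infty$.

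A candidate with index $j$ acts only after $\tau_j$, so $u_i$ uses only $o_1,\dots,o_i$. A candidate with index $i$ that wrote to $H$ contributed an occurrence of $e_i$ to $u_i$. Hence $u_1\cdots u_\ell$ is a $c^+$-expansion, a contradiction.

*Some process can win.* Follow a path labelled by a $c$-expansion $u_1\cdots u_\ell$. An opener sets $G_i$ just before block $u_i$. Each event of $u_i$ is performed by a new candidate with index at most $i$ and the appropriate operation. Assign $c_i$ occurrences of $e_i$ to the roles $(i,1),\dots,(i,c_i)$, and let these candidates test $G_{i+1}$ at once if $i<\ell$. At the end, candidate $(i^*,1)$ writes to $H$. The other selected candidates then write one at a time, and it reads each value. ∎

### A.3 Soundness of the abstraction (Theorem 8)

Let $\theta_1\cdots\theta_L$ be an abstract execution. Apply Lemma 6 to the path of each object. For every $j$ and $t\ge1$, define a block of steps $B_j(t)$ as follows.

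- If $\theta_j$ is a $\mathsf{skip}$ or an $\mathsf{Inc}$, the block consists of $t$ copies of $\theta_j$.
- If $\theta_j$ is the $i$-th move on an object, the block performs the events of $x_iy_i^tz_i$ on that object, along the path given by Lemma 6. Of these events, $t$ occurrences of $e_i$ use the source and transition of $\theta_j$. Every other event uses the source and transition of a move $\theta_{j'}$, with $j'\le j$, that applies the same operation to the same object.

Such a move $\theta_{j'}$ exists by Lemma 6, and its transition accepts every response. Within a block, each step is taken by a different process. Thus $B_j(t)$ draws only on the sources of $\theta_1,\dots,\theta_j$, and it leaves at least $t$ processes in the target of $\theta_j$.

The length of $B_j(t)$ depends only on $j$ and $t$. We can therefore define, for $j=L,L-1,\dots,0$,
$$t_j=1+\sum_{i>j}|B_i(t_i)| .$$
Start with $t_0$ processes and run $B_1(t_1),\dots,B_L(t_L)$. We claim that after block $j$, every location covered by $\theta_1\cdots\theta_j$ holds at least $t_j$ processes.

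This is true for $j=0$. By (A1), all sources used by block $j$ are covered by $\theta_1\cdots\theta_{j-1}$. Each location covered by this prefix holds at least $t_{j-1}=t_j+|B_j(t_j)|$ processes. So the block finds enough processes and leaves at least $t_j$ in each of these locations, as well as in the new target.

The operations are enabled by Lemma 6. Since $t_L=1$, every covered location is populated at the end. For readable types, Lemma 6 also gives the required final state of every object. ∎

## B Proofs and details for Section 3

### B.1 Closed and two-way protocols with an election (Proposition 16)

Elect leaders as in Section 3.1.

*Closed protocols.* We simulate a reset counter machine, with one rule per round. Each round has a register $I$ and a flag $J$.

- Leader $0$ becomes the *controller* and moves to round $1$ with the initial control state. In each round it chooses a rule from its control state and writes the rule's instruction to $I$. For a decrement, it checks that $J$ is set. It then updates its control state and increments. It enters $q_{\rm err}$ at the target control state.
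- Leader $k\ge1$ reads $I$. If the instruction increments counter $i$, it moves to the next round as an *$i$-token*.
- An $i$-token checks that $I$ holds an instruction. If it resets counter $i$, the token halts. Otherwise the token may move to the next round. If the instruction decrements counter $i$, the token may instead set $J$ and halt.

Only the controller writes to $I$, at most once per round. Let $n_i(k)$ be the number of processes that ever enter round $k$ as $i$-tokens, so that $n_i(1)=0$. If the controller completes round $k$, then $n_i(k+1)$ is at most $n_i(k)+1$, $n_i(k)-1$, $0$ or $n_i(k)$, according as the instruction increments, decrements, resets or ignores counter $i$.

By induction, the chosen rules are executable, and the value of counter $i$ before the $k$-th rule is at least $n_i(k)$. Conversely, any run of the machine is simulated by electing leaders in enough rounds and losing no tokens except at decrements and resets.

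*Two-way protocols.* We simulate a Turing machine on a blank one-sided tape. Leader $k$ stores cell $k$, and shares a register $L_k$ of round $k$ with leader $k+1$. Leader $0$ starts with the head. Every other leader $k$ first waits for a value $(\rightarrow,g)$ in $L_{k-1}$.

To move the head right in machine state $g$, leader $k$ writes $(\rightarrow,g)$ to $L_k$ and waits for a value $(\leftarrow,g')$ there. To move it left, leader $k$ writes $(\leftarrow,g)$ to $L_{k-1}$ and waits for a value $(\rightarrow,g')$ there. A leader that obtains the halting state enters $q_{\rm err}$.

Suppose the head is at cell $j$, or has just been sent there. Each leader $k<j$ is waiting on $L_k$, which holds a right arrow. Each leader $k>j$ is waiting on $L_{k-1}$, which holds $\bot$ or a left arrow. So only leader $j$ can advance the simulation, and its move preserves this invariant. Hence $q_{\rm err}$ is reachable exactly when the machine halts. ∎

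### B.2 The lock (Lemma 17)

A successful `acquire` starts with a write to $U$, and no other process writes to $U$ until it ends. Successful acquisitions therefore occupy disjoint time intervals. Number them in order.

We show by induction on $j$ that holder $j$ releases the lock before acquisition $j+1$ tests $Y$. By the induction hypothesis, all earlier holders have released when acquisition $j$ writes `busy`. Acquisition $j+1$ tests $Y$ after this write and succeeds, so some release occurs in between. No later acquisition has finished by then, so the release is that of holder $j$.

Finally, a process running `acquire` alone on fresh registers succeeds. ∎

### B.3 Termination and doomed views (Lemma 20)

**(ii) ⇒ (iii).** Suppose a process reaches a doomed view in round $k$. Delete all steps taken from rounds above $k$. Since the protocol is one-way, what remains is an execution. It ends with the same view, and all later rounds are fresh. The process cannot then reach $F$ alone.

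**(iii) ⇒ (ii).** Suppose process $p$ cannot reach $F$ alone from some reachable configuration. This stays true after any steps of $p$. If $p$ alone can reach a round above which all rounds are fresh, its view there is doomed. Otherwise, let it run alone into the highest round it can reach. From there it can neither reach $F$ nor increment. This fact does not depend on later rounds, so its view is again doomed.

**(i) ⇒ (ii).** Suppose a finite execution leads to a configuration from which $p$ cannot reach $F$ alone. A scheduler that draws steps uniformly follows this execution with positive probability. If it does, let it crash every process except $p$. Then $p$ neither crashes nor reaches $F$.

**(ii) ⇒ (i).** Fix $n$ and a scheduler with threshold $\varepsilon$. Call a process *live* if it is neither crashed nor final. By (ii), a live process always has an enabled step. So it suffices to prove that the run is almost surely finite.

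Call an instant *$c$-good* if some live process can then reach $F$ alone within $c$ steps. At such an instant, whatever the history, the number of live processes drops within the next $c$ steps with probability at least $\varepsilon^c$. Indeed, until a live process crashes, each step of that solo run is drawn with probability at least $\varepsilon$. This number can drop at most $n$ times. So, almost surely, for every $c$ there are only finitely many $c$-good instants.

It remains to show that every infinite run has infinitely many $c$-good instants for some $c$. If the rounds visited are bounded, only finitely many configurations occur, and (ii) gives a common $c$. Otherwise, infinitely often a live process has just become the first to enter its round. All later rounds are then fresh, so the length of its shortest solo run to $F$ depends only on its view. There are finitely many views, so again one $c$ suffices. Infinite runs therefore have probability zero. ∎
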